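\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, amscd}
\usepackage[mathcal]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}\nolimits}
\newcommand{\op}{$^{\mathrm{op}}$}

\begin{document}

\title{The maximal exact structure by a diagram chase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18E10; Secondary 18G50, 46M18}
\keywords{Exact category, maximal exact structure, semi-stable cokernel}

\begin{abstract}
We give a short, self-contained proof of the theorem of Sieg and Wegner that the stable kernel-cokernel pairs form the largest exact structure on an additive category with kernels and cokernels. The same proof yields Crivei's extension to weakly idempotent complete categories.
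\end{abstract}

\maketitle

\section{Introduction}

An exact structure in the sense of Quillen \cite{Quillen} selects the kernel-cokernel pairs of an additive category which are to be treated as short exact sequences; we refer to B\"uhler \cite{Buehler} for the general theory. The axioms permit a pair to be selected only if its kernel stays a kernel under every pushout and its cokernel stays a cokernel under every pullback. Richman, Walker \cite{RW} called such pairs stable. Sieg, Wegner \cite[Theorem 3.3]{SW} proved that in the presence of kernels and cokernels there is no further obstruction: the stable pairs form an exact structure, and hence the largest one.

\smallskip\noindent
Their proof has two substantial parts. The first, quoted from Kelly \cite[Propositions 5.11 and 5.12]{Kelly}, consists of a composition rule and a cancellation rule for semi-stable cokernels. The second shows that a composite of two admissible epimorphisms has a semi-stable kernel. It follows an idea of Keller \cite[Appendix A]{Keller} and combines a matrix identity with several auxiliary squares whose universal properties have to be verified. Crivei \cite[Theorem 3.5]{Crivei} shortened this second part, keeping its plan, and extended the theorem to weakly idempotent complete categories. Rump \cite{Rump2011} obtained a largest exact structure on every additive category from one-sided exact structures, see also Henrard, van Roosmalen \cite[section 9]{HR}, and Klapproth \cite{Klapproth} gave a construction by functor categories in the idempotent complete case. In general the largest structure need not contain all stable pairs, cf.~\cite{Crivei2013, Rump2015}, so that its existence alone does not give the theorem of Sieg, Wegner.

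\smallskip\noindent
In this article we derive all axioms from one criterion: \emph{if a composite of two semi-stable cokernels factors through $g$, then $g$ is a semi-stable cokernel.} The reason is that two pullbacks turn $g$ into a retraction, and that the property of being a cokernel descends along each of them. In this form the criterion allows one to lift twice in a diagram and to conclude as for abelian groups. The second part of the earlier proofs thereby reduces to the three-line chase which gives surjectivity in the short five lemma. We use no matrices and no direct sums of morphisms, and we assume neither Kelly's rules nor Keller's reduction of the axioms. Apart from pasting two pullbacks, we never have to show that a square is a pullback or a pushout.

\smallskip\noindent
Sections \ref{prep} and \ref{main} contain the complete proof. In section \ref{appl} we add the one observation needed for Crivei's generalization.

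\section{Notation and Preparatory Results}\label{prep}

Until the end of section \ref{main} we fix an additive category $\mathcal{A}$ with kernels and cokernels, so that all pullbacks and pushouts exist. By a \emph{cokernel} we mean a cokernel of some morphism. It is then an epimorphism and a cokernel of its own kernel, and the dual statements hold for \emph{kernels}. Given a pullback square
\begin{equation}\label{pb}
\begin{CD}
P @>{p_T}>> T\\
@V{p_Y}VV @VV{t}V\\
Y @>>{g}> Z
\end{CD}
\end{equation}
we refer to $p_T$ as the pullback of $g$ along $t$. If $gy=ts$, then $\langle y,s\rangle$ denotes the morphism into $P$ with $p_Y\langle y,s\rangle=y$ and $p_T\langle y,s\rangle=s$.

\begin{definition}\label{semistable}(Richman, Walker \cite{RW}) A cokernel is \emph{semi-stable} if all its pullbacks are cokernels. A kernel is \emph{semi-stable} if all its pushouts are kernels.
\end{definition}

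Identities are semi-stable in both senses. Since two adjacent pullback squares paste to a pullback square, every pullback of a semi-stable cokernel is again semi-stable.

\begin{lemma}\label{descent} If in \eqref{pb} the morphisms $t$ and $p_T$ are cokernels and $p_Y$ is an epimorphism, then $g$ is a cokernel.
\end{lemma}

\begin{proof} Let $p_T$ be a cokernel of $a$ and $t$ a cokernel of $b$. We show that $g$ is a cokernel of $p_Ya$. From $gp_Y=tp_T$ we see that $g$ is an epimorphism with $gp_Ya=0$. Let $up_Ya=0$. Then $up_Y=vp_T$ for some $v$, and
\[
vb=vp_T\langle 0,b\rangle=up_Y\langle 0,b\rangle=0.
\]
Hence $v=wt$ for some $w$. Now $up_Y=wtp_T=wgp_Y$, and therefore $u=wg$.
\end{proof}

\begin{proposition}\label{criterion}\leavevmode
\begin{itemize}
\item[(a)] Let $q\colon U\to V$ and $p\colon V\to Z$ be semi-stable cokernels. If $pq=gy$ with $y\colon U\to Y$ and $g\colon Y\to Z$, then $g$ is a semi-stable cokernel.
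\item[(b)] Let $j$ and $l$ be composable semi-stable kernels. If $lj=xf$ for some morphisms $x$ and $f$, then $f$ is a semi-stable kernel.
\end{itemize}
\end{proposition}

\begin{proof} By duality it suffices to prove (a). Let $g_1$ be the pullback of $g$ along $p$ and $g_2$ the pullback of $g_1$ along $q$. Then $g_2$ is the pullback of $g$ along $pq$. It thus has the right inverse $s=\langle y,\id_U\rangle$ and is a cokernel of $\id-sg_2$. All pullbacks of $q$ and of $p$ are epimorphisms, so \ref{descent} shows first that $g_1$ and then that $g$ is a cokernel.

The same conclusion holds for every pullback $p_T$ of $g$ as in \eqref{pb}, because $p_T$ inherits the hypothesis. Indeed, pulling back $p$ along $t$ gives a square $tp'=pt'$, and pulling back $q$ along $t'$ gives a square $t'q'=qt''$. Here $p'$ and $q'$ are semi-stable cokernels and $tp'q'=pqt''=gyt''$, whence $p'q'=p_T\langle yt'',p'q'\rangle$.
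\end{proof}

\begin{rem} We claim no novelty for these two statements. Proposition \ref{criterion} is equivalent to Kelly's two rules \cite[Propositions 5.11 and 5.12]{Kelly} taken together; these are the cases $y=\id$ and $q=\id$. Lemma \ref{descent} is an additive version of the descent argument behind Grothendieck's canonical topology, cf.~\cite[Expos\'e II, \S\,2]{SGA4}. For the view of admissible epimorphisms as coverings see also Bazzoni, Crivei \cite{BC}.
\end{rem}

\section{Main Result}\label{main}

A pair $(f,g)$ is a \emph{kernel-cokernel pair} if $f$ is a kernel of $g$ and $g$ is a cokernel of $f$. We use the full list of axioms for an exact structure.

\begin{definition}(B\"uhler \cite[Definition 2.1]{Buehler}) Let $\mathcal{E}$ be a class of kernel-cokernel pairs, closed under isomorphisms. For $(f,g)\in\mathcal{E}$ call $f$ an \emph{admissible monomorphism} and $g$ an \emph{admissible epimorphism}. Then $\mathcal{E}$ is an \emph{exact structure} if the following hold.
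\begin{itemize}
\item[{[E0]}] Identities are admissible monomorphisms.
\item[{[E0\op]}] Identities are admissible epimorphisms.
\item[{[E1]}] Admissible monomorphisms are closed under composition.
\item[{[E1\op]}] Admissible epimorphisms are closed under composition.
\item[{[E2]}] Pushouts of admissible monomorphisms along arbitrary morphisms exist and are admissible monomorphisms.
\item[{[E2\op]}] Pullbacks of admissible epimorphisms along arbitrary morphisms exist and are admissible epimorphisms.
\end{itemize}
\end{definition}

Below, the arguments for [E2\op] and for maximality are those of \cite{SW}. The proof of [E1] is different. It replaces the choice of a preimage by a pullback, in the manner of Mac Lane's chases in abelian categories \cite[VIII.4]{MacLane}.

\begin{theorem}\label{theorem}{\upshape(Sieg, Wegner \cite[Theorem 3.3]{SW})} Let $\mathcal{A}$ be an additive category with kernels and cokernels. Let $\mathcal{E}$ consist of the kernel-cokernel pairs $(f,g)$ in which $f$ is a semi-stable kernel and $g$ is a semi-stable cokernel. Then $\mathcal{E}$ is an exact structure, and it contains every exact structure on $\mathcal{A}$.
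\end{theorem}

\begin{proof} The conditions defining $\mathcal{E}$ are invariant under isomorphisms. They are also self-dual, as is the hypothesis on $\mathcal{A}$, so we need to verify only one axiom of each dual pair.

\medskip\noindent
[E0] The kernel-cokernel pair $(\id_X,X\to0)$ lies in $\mathcal{E}$ by \ref{criterion}.(a) with $p=q=\id_0$.

\medskip\noindent
[E2\op] Let $(f,g)\in\mathcal{E}$ and consider \eqref{pb}. The morphisms into $P$ which are annihilated by $p_T$ are the $\langle y,0\rangle$ with $gy=0$. Hence $k=\langle f,0\rangle$ is a kernel of the semi-stable cokernel $p_T$. Since $f=p_Yk$, it is semi-stable by \ref{criterion}.(b) with $j=f$ and $l=\id$. Thus $(k,p_T)\in\mathcal{E}$.

\medskip\noindent
[E1] Let $X\xrightarrow{f}Y\xrightarrow{g}Q$ and $Y\xrightarrow{f'}Z\xrightarrow{g'}R$ belong to $\mathcal{E}$, and push out $f'$ along $g$. The dual of the previous step provides a commutative diagram
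\[
\begin{CD}
Y @>{f'}>> Z @>{g'}>> R\\
@V{g}VV @VV{c}V @|\\
Q @>>{i}> C @>>{d}> R
\end{CD}
\]
whose left square is the pushout and in which $(i,d)\in\mathcal{E}$. We have $cf'f=igf=0$. If $uf'f=0$, then $uf'$ factors uniquely through $g$, and so $u$ factors uniquely through $c$ by the pushout property. Hence $c$ is a cokernel of $f'f$. By \ref{criterion}.(b) the morphism $f'f$ is a semi-stable kernel. Thus $(f'f,c)$ is a kernel-cokernel pair, and only the semi-stability of $c$ is left.

Pulling back $g'$ along $d$, we get a semi-stable cokernel $p\colon V\to C$ and a morphism $z\colon V\to Z$ with $dp=g'z=dcz$. Since $i$ is a kernel of $d$, we have $p-cz=ia$ for some $a\colon V\to Q$. Pulling back $g$ along $a$, we get a semi-stable cokernel $q\colon U\to V$ and a morphism $y\colon U\to Y$ with $aq=gy$. Then
\[
pq=czq+igy=c\,(zq+f'y),
\]
and $c$ is semi-stable by \ref{criterion}.(a). Hence $(f'f,c)\in\mathcal{E}$.

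\medskip\noindent
Finally, let $(f,g)$ belong to any exact structure on $\mathcal{A}$. By [E2] and [E2\op] for that structure, all pushouts of $f$ are kernels and all pullbacks of $g$ are cokernels. This means $(f,g)\in\mathcal{E}$.
\end{proof}

\section{Applications and Examples}\label{appl}

The proof above needs very few kernels and cokernels, and we close by making use of this. An additive category is \emph{weakly idempotent complete} if every retraction has a kernel. This is equivalent to every coretraction having a cokernel \cite[Lemma 7.1]{Buehler}, so the notion is self-dual. Following Crivei \cite{Crivei}, we now read \ref{semistable} as including the existence of the pullbacks, respectively pushouts, in question.

\begin{theorem}\label{wic}{\upshape(Crivei \cite[Theorem 3.5]{Crivei})} The conclusion of \ref{theorem} holds for every weakly idempotent complete additive category.
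\end{theorem}

\begin{proof} With one exception, every pullback formed in the proofs of \ref{criterion}.(a) and \ref{theorem} is a pullback of a morphism already known to be a semi-stable cokernel, and dually for pushouts. The kernels and cokernels used there are given or explicitly constructed. The exception is the pullback of $g$ along $t$ in \ref{criterion}.(a), whose existence we obtain as in \cite[Proposition 3.3]{HR}.

The retraction $g_2$ in the proof of \ref{criterion} has a kernel $k$. Let $\pi$ be the projection to $Y$ in the pullback of $g$ along $pq$. Composition with $\pi$ maps the morphisms annihilated by $g_2$ bijectively onto those annihilated by $g$, so $\pi k$ is a kernel of $g$. Thus every morphism through which $pq$ factors has a kernel. This applies to $[\,g\;\;{-t}\,]\colon Y\oplus T\to Z$, whose kernel is the required pullback.
\end{proof}

\begin{example} Bonet, Wegner \cite{BW} showed that the additive category of regular LF-spaces has all kernels but lacks some cokernels. It is therefore covered by \ref{wic}, although not by \ref{theorem}. An analytic description of its largest exact structure is given in \cite{BW}.
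\end{example}

\begin{thebibliography}{99}

\bibitem{SGA4} M.~Artin, A.~Grothendieck, and J.-L.~Verdier, Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA~4), Tome 1, Lecture Notes in Math.\ \textbf{269} (Springer, Berlin, 1972).

\bibitem{BC} S.~Bazzoni and S.~Crivei, One-sided exact categories, J. Pure Appl. Algebra \textbf{217}, 377--391 (2013).

\bibitem{BW} J.~Bonet and S.-A.~Wegner, Exact sequences of regular LF-spaces, arXiv:2611.34477 (2026).

\bibitem{Buehler} T.~B\"uhler, Exact categories, Expo. Math. \textbf{28}, 1--69 (2010).

\bibitem{Crivei} S.~Crivei, Maximal exact structures on additive categories revisited, Math. Nachr. \textbf{285}, 440--446 (2012).

\bibitem{Crivei2013} S.~Crivei, When stable short exact sequences define an exact structure on an additive category, arXiv:1209.3423 (version of 2013).

\bibitem{HR} R.~Henrard and A.-C.~van Roosmalen, On the obscure axiom for one-sided exact categories, arXiv:2010.11293 (2020).

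\bibitem{Keller} B.~Keller, Chain complexes and stable categories, Manuscripta Math. \textbf{67}, 379--417 (1990).

\bibitem{Kelly} G.~M.~Kelly, Monomorphisms, epimorphisms, and pull-backs, J. Austral. Math. Soc. \textbf{9}, 124--142 (1969).

\bibitem{Klapproth} C.~Klapproth, On $n$-exact categories I: The existence and uniqueness of maximal $n$-exact structures, arXiv:2410.05242 (2024).

\bibitem{MacLane} S.~Mac Lane, Categories for the Working Mathematician, 2nd ed. (Springer, New York, 1998).

\bibitem{Quillen} D.~Quillen, Higher algebraic $K$-theory. I, in: Lecture Notes in Math.\ \textbf{341} (Springer, Berlin, 1973), pp.\,85--147.

\bibitem{RW} F.~Richman and E.~A.~Walker, Ext in pre-Abelian categories, Pacific J. Math. \textbf{71}, 521--535 (1977).

\bibitem{Rump2011} W.~Rump, On the maximal exact structure of an additive category, Fund. Math. \textbf{214}, 77--87 (2011).

\bibitem{Rump2015} W.~Rump, Stable short exact sequences and the maximal exact structure of an additive category, Fund. Math. \textbf{228}, 87--96 (2015).

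\bibitem{SW} D.~Sieg and S.-A.~Wegner, Maximal exact structures on additive categories, Math. Nachr. \textbf{284}, 2093--2100 (2011); arXiv:1406.7192.

\end{thebibliography}
\end{document}
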